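# Three heavy operators at one loop – the AdS contribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** At strong coupling, the OPE coefficient of three heavy scalar operators in $\mathcal N=4$ SYM contains a universal $AdS$ factor, whose classical value was found by Janik and Wereszczyński. We compute the next order of this factor: the determinant of all $AdS$ fluctuations about the three-punctured string solution. The result is a closed formula built from single and double integrals of elementary and dilogarithmic functions. It holds for all dimensions that obey the strict triangle inequalities. For small dimensions it reproduces the cubic Witten diagram, including its prefactor.

## 1 Introduction

Integrability allows one to evaluate the action of classical strings in $AdS_5\times S^5$ whose shape is unknown. Janik and Wereszczyński [1] used it for three heavy scalar operators, with dimensions of order $\sqrt\lambda$. They showed that the OPE coefficient contains an $AdS$ factor which depends only on the three dimensions, and they computed its classical value.

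The classical theory has since been developed much further. Kazama and Komatsu treated general dimensions, spinning strings, wavefunctions and the sphere part [2], and the outcome was matched with the hexagon approach [3]. Caetano and Toledo solved the four-point problem in $AdS_2$ [4]. Basso, Kaluç and Serban recently obtained TBA equations for higher-point functions in $AdS_3\times S^3$ [5]. All these results concern the exponent, of order $\sqrt\lambda$.

Much less is known about the prefactor. Exact string determinants are usually available when a symmetry reduces the problem to ordinary differential equations, as in [6]. For correlators, fluctuations have been studied about worldsheets with two heavy ends [7]. The results closest to ours come from other models. Menotti and Vajente computed the one-loop Liouville three-point function from the exact Green function [8]. Lukyanov obtained a sinh-Gordon determinant on the cylinder from a conjectured integral representation [9]. We know of no string determinant on a worldsheet with three heavy ends.

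Here we compute the determinant of the $AdS$ bosons on such a worldsheet. Like the classical factor, it is the same for all scalar operators of given dimensions. The sphere bosons and the fermions depend on the state and are not considered.

Section 2 recalls the classical solution, and section 3 defines the determinants. Section 4 outlines the method. In section 5 we construct the Green function of the transverse fluctuations, and in section 6 we use it to obtain their determinant. Section 7 treats the fluctuations inside $AdS_2$. The final formula and its limits are in section 8. An appendix contains the details of one check.

## 2 The classical solution

We write the dimensions as $\sqrt\lambda\,\Delta_i$, and $(i,j,k)$ always denotes a permutation of $(1,2,3)$. Put
$$\alpha_i=\Delta_j+\Delta_k-\Delta_i>0,\qquad \alpha_0=\Delta_1+\Delta_2+\Delta_3 .$$
For any function $F(a)$ we abbreviate
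$$[F]_i=F(\alpha_j)+F(\alpha_k)-F(\alpha_i)+F(\alpha_0)-2F(2\Delta_i).$$

Place the punctures at $w=0,1,\infty$, with local coordinates $\zeta_i=w,\ w-1,\ 1/w$. The stress tensor is
$$T=\frac{\Delta_3^2\,(w-w_+)(w-w_-)}{4w^2(w-1)^2},\quad |w_\pm|=\frac{\Delta_1}{\Delta_3},\quad |w_\pm-1|=\frac{\Delta_2}{\Delta_3},\quad |w_+-w_-|=\frac{\sqrt{\alpha_0\alpha_1\alpha_2\alpha_3}}{\Delta_3^2}. \tag{2.1}$$
In the flat coordinate $z=x+iy$ defined by $dz^2=4T\,dw^2$, the Pohlmeyer field obeys $\nabla_z^2u=\sinh u$. It vanishes at the punctures and behaves as $\mp\log|w-w_\pm|$ near $w_\pm$. The energy density in the $w$ plane is
$$V=V_0\cosh u,\qquad V_0=4|T| .$$

The real axis divides the sphere into two *triangles*. In the metric $|dz|^2$, each triangle contains a cone point of angle $3\pi$. From it, three *rays* $\rho_i$ with real $dz$ run to the punctures. The six rays cut the sphere into three infinite strips $(ij)$ of widths $\pi\alpha_k$, whose mid-lines make up the real axis.

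We measure $z$ from a cone point, with $x$ increasing towards puncture $i$. The region $x>0$ is then a half-cylinder of circumference $2\pi\Delta_i$. Near its end,
$$x=-\Delta_i\log|\zeta_i|+M_i,\qquad M_i=-\tfrac12[a\log a]_i . \tag{2.2}$$
Indeed, $M_1+M_2$ is the finite part of $\int_0^1 2\sqrt T\,dw$. This vanishes at $\Delta_3=|\Delta_1-\Delta_2|$, and its $\Delta_3$-derivative is $\log(\alpha_3/\alpha_0)$.

The linear problem is $(d+J)\Psi=0$, with $\xi=e^\theta$ and
$$J=\frac14\begin{pmatrix}\partial_z u&-e^{u/2}/\xi\\-e^{-u/2}/\xi&-\partial_z u\end{pmatrix}dz+\frac14\begin{pmatrix}-\partial_{\bar z}u&-\xi e^{-u/2}\\-\xi e^{u/2}&\partial_{\bar z}u\end{pmatrix}d\bar z . \tag{2.3}$$
For $|\mathrm{Im}\,\theta|<\pi/2$, let $\Psi_i$ be the solution that approaches $e^{-(z/\xi+\bar z\xi)/4}$ times a fixed vector at puncture $i$. The other eigenvector of the monodromy is $\Psi_{\bar i}(\xi)=\sigma_3\Psi_i(-\xi)$. On the line $\theta=t+i\pi/2$ the monodromy eigenvalues are, up to sign, $e^{\pm p_i}$ with $p_i=\pi\Delta_i\cosh t$.

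Our input is the overlap formula of [1], which was derived there for three arbitrary dimensions. With our normalization, and up to a constant phase, it reads
$$\langle\Psi_i\Psi_j\rangle=\exp\int\frac{dt}{2\pi}\,\frac{\ell_{\alpha_k}+\ell_{\alpha_0}-\ell_{2\Delta_i}-\ell_{2\Delta_j}}{\cosh(\theta-t)},\qquad \ell_a(t)=\log\left(1-e^{-\pi a\cosh t}\right). \tag{2.4}$$
All $t$ integrals run over the real line. Define $B_i=\ell_{2\Delta_i}$, $C_i=[\ell]_i$ and
$$b_i=\int\frac{dt}{\pi}B_i\cosh t,\qquad q_i=\int\frac{dt}{\pi}C_i\cosh t,\qquad r_i=\int\frac{dt}{\pi}C_i\,t\sinh t . \tag{2.5}$$
The logarithm of $\langle\Psi_i\Psi_j\rangle\langle\Psi_i\Psi_k\rangle/\langle\Psi_j\Psi_k\rangle$ is then, up to a constant,
$$c_i(\theta)=\int\frac{dt}{2\pi}\frac{C_i(t)}{\cosh(\theta-t)} .$$
It behaves as $q_i\xi$ for $\xi\to0$, and its boundary values are
$$c_i(t\pm i\pi/2)=\tfrac12C_i\pm i\vartheta_i,\qquad \vartheta_i(t)=-\,\mathrm{P}\!\!\int\frac{dt'}{2\pi}\frac{C_i(t')}{\sinh(t-t')} . \tag{2.6}$$

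## 3 The one-loop factor – general features

In conformal gauge the $AdS$ bosons decouple from the other fields at quadratic order. In $AdS_{d+1}$ there are $d-1$ fluctuations transverse to $AdS_2$, each governed by
$$L_\perp=-\nabla^2+V .$$
The two fluctuations tangent to $AdS_2$ are governed by the Jacobi operator $L_\parallel$, given in section 7.

The $AdS$ sigma model alone is not conformal, so we must specify a scheme. We use zeta-function determinants with scale $\mu$ and the worldsheet metric
$$ds_g=|w(w-1)|^{-2/3}|dw| . \tag{3.1}$$
This metric is flat away from the punctures, symmetric in them, and independent of the $\Delta_i$. A change $g\to e^{2\omega}g$ multiplies the one-loop factor by $\exp(-\frac d{4\pi}\int\omega V)$, apart from a constant. In the full superstring this dependence cancels against the other fields [10].

We remove the discs $|\zeta_i|<\epsilon=e^{-\tau}$ and impose Dirichlet conditions on all massive modes. The mode along the asymptotic geodesic is massless. Its momentum is the dimension of the operator and is held fixed, so it obeys a Neumann condition.

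The operators are normalized by the two-point problem. Let $L_\perp^{(i)}$ have potential $\Delta_i^2/|\zeta|^2$ on the annulus $\epsilon<|\zeta|<1/\epsilon$. Give the annulus the metric $\min(|\zeta|,|\zeta|^{-1})^{1/3}|d\zeta/\zeta|$, which agrees with (3.1) at the ends. Define
$$\mathcal D=\lim_{\epsilon\to0}\frac{\det L_\perp}{\prod_i\big(\det L_\perp^{(i)}\big)^{1/2}},\qquad \mathcal R=\lim_{\epsilon\to0}\frac{\det L_\parallel}{\det L_\perp}. \tag{3.2}$$
For two punctures $L_\parallel$ is the sum of $L_\perp^{(i)}$ and a free massless scalar, so $\mathcal R$ needs no $\Delta$-dependent normalization. Throughout we drop factors independent of the $\Delta_i$, which can be absorbed in the string coupling. The normalized one-loop factor is
$$C^{\text{1-loop}}_{AdS}=\mathcal D^{-d/2}\,\mathcal R^{-1/2}. \tag{3.3}$$

## 4 Strategy

Rescale all dimensions, $\Delta_i\to s\Delta_i$, and let $\delta=s\,d/ds$ at fixed $w$. The cone points do not move, and $\delta z=z$. If $G$ is the Green function of $L_\perp$, then
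$$\delta\log\det L_\perp=\int d^2w\;\delta V\,G_{\rm reg},\qquad G_{\rm reg}=\lim_{w'\to w}\left[G+\frac1{2\pi}\Big(\log\frac{\mu\,\mathrm{dist}_g}{2}+\gamma_E\Big)\right]. \tag{4.1}$$
The Dirichlet walls modify $G$ only near the ends, and in the same way for two and three punctures. In $\mathcal D$ we may therefore use the Green function of the uncut surface.

We first write $G$ as an integral over the spectral parameter of products of solutions of (2.3). At fixed spectral parameter, the integrand of (4.1) is then a total derivative on each strip. The resulting boundary terms involve the unknown solution, but its values cancel in the sum, leaving only the overlaps (2.4). The limit $s\to\infty$ fixes the integration constant. The ratio $\mathcal R$ is simpler, because its variation is a local anomaly.

## 5 The Green function

### 5.1 Squared solutions

Identify $sl(2)$ with $\mathbb C^3$ through $A\cdot B=\frac12\mathrm{tr}AB$ and $A\times B=[A,B]/2i$. For a fundamental matrix $\hat\Psi$ of unit determinant, put
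$$Y=\hat\Psi^{-1}\sigma_3\hat\Psi,\qquad X=-2i\hat\Psi^{-1}\partial_\theta\hat\Psi .$$
With $*dx=dy$, the linear problem gives
$$Y^2=1,\quad L_\perp Y=0,\quad (\partial_zY)^2=-\frac1{4\xi^2},\quad \partial_zY\cdot\partial_{\bar z}Y=-\frac{\cosh u}4,\quad *(Y\times dY)=i\,dX . \tag{5.1}$$
Thus the components of $Y$ solve the fluctuation equation for every $\xi$.

Any variation of the background acts as $\delta Y=h\times Y$, with $h=-2i\hat\Psi^{-1}\delta\hat\Psi$. The vector $h$ is defined up to an additive constant, since $\hat\Psi$ may be multiplied on the right. In a given triangle we fix this freedom by keeping the three lines spanned by the $\Psi_i$ fixed, in the spirit of [11]. Call the result $h^+$. It is analytic for $|\mathrm{Im}\,\theta|<\pi/2$, because the overlaps have no zeros there.

Using the $\Psi_{\bar i}$ instead gives $h^-$. On the line $\theta=t+i\pi/2$ both exist, and
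$$\gamma=h^+-h^-$$
is independent of $w$. A scalar quantity with superscript $-$ on this line equals its $+$ counterpart at $\theta=t-i\pi/2$.

Rescale the $\Psi_i$ so that they sum to zero and have unit overlaps. Let $e_i$ be the product of the two components of $\Psi_i$, and let $f_i=e_i-e_j-e_k$. These functions are components of $Y$, and
$$Y(w)\cdot Y(w')=\sum_if_i(w)e_i(w').$$
Hence the tensors $D_i=f_i\otimes e_i$ sum to the identity. Each $D_i$ projects onto the generator that fixes lines $j$ and $k$, along the stabilizer of line $i$. For the symmetric parts one finds
$$N_i\equiv f_j\otimes f_k=2D_i-1,\qquad N_i-\mathrm{tr}N_i=2D_i . \tag{5.2}$$

In the strip $(ij)$, write $2e_i=\sqrt{1-f_k^2}\,e^{-S}$ and $2e_j=-\sqrt{1-f_k^2}\,e^{S}$. At puncture $i$ we have $S=\frac12(z/\xi+\bar z\xi)+c_i$, up to a constant. For $\xi\to0$, the WKB expansion and (5.1) give $f_k\simeq\pm2\xi\,\partial_zu$ and
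$$S=\tfrac12(z/\xi+\bar z\xi)+\xi\upsilon+\dots,\qquad (1-f_k^2)*dS=-\frac{i\,dz}{2\xi}+i\xi\,d\big(\upsilon+\tfrac12\bar z\big)+\dots, \tag{5.3}$$
where
$$d\upsilon=(\partial_zu)^2dz+\tfrac12(\cosh u-1)\,d\bar z .$$
The expansions at $\xi\to\infty$ follow by complex conjugation and $\xi\to1/\xi$.

In both triangles $\upsilon$ tends to $q_i$ at puncture $i$, so $\upsilon\,dz$ is a single-valued form on the sphere. Near a cone point, $\upsilon\simeq-1/9z$. It follows that $\mathrm{Re}(\upsilon\,dz)=d\nu$ for a function $\nu$ with
$$\nabla^2\nu=V-V_0-\frac\pi3\sum_\pm\delta^2(w-w_\pm),\qquad \nu\simeq q_ix+\text{const at puncture } i . \tag{5.4}$$
Integrating (5.4) recovers the regularized action of [1]:
$$\int(V-V_0)\,d^2w=\frac{2\pi}3+2\pi\sum_i\Delta_iq_i . \tag{5.5}$$

### 5.2 The spectral representation

The following construction adapts the expansion in squared eigenfunctions [12] to the three-punctured sphere. Regard a decaying solution $\eta$ of $L_\perp\eta=0$ as a variation $u\to u+\eta$. For $\xi\to0$ and $\xi\to\infty$, the leading WKB solutions depend on $u$ through the factors $e^{u\sigma_3/4}$ and $e^{-u\sigma_3/4}$ respectively. So $Y\cdot h^+$ tends to $-i\eta/2$ and $+i\eta/2$. Cauchy's theorem in the region $|\mathrm{Im}\,\theta|\le\pi/2$ then gives
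$$\eta(w)=-\frac1\pi\int dt\;Y(w)\cdot\gamma . \tag{5.6}$$

Now take $\eta=G(\cdot,w')$. The curvature of (2.3) is $-\frac18(\nabla_z^2u-\sinh u)\sigma_3\,dz\wedge d\bar z$. Therefore $h$ increases by $\frac12Y(w')$ along a small counterclockwise loop around $w'$. Let $w'$ lie in the strip $(ij)$, farther in $y$ from the cone point than $w$. Then (5.6) still holds, and $\gamma$ is linear in $Y(w')$. We write $\gamma=-\frac14K_{ij}Y(w')$, so that
$$G(w,w')=\frac1{4\pi}\int dt\;Y(w)\cdot K_{ij}\,Y(w') . \tag{5.7}$$
We need only four properties of $K_{ij}$.

**(a)** *In the frame defined by the three lines, $K_{ij}$ depends only on $p_1,p_2,p_3$.* Since no $\alpha_a$ vanishes, the monodromy is irreducible. On the three-punctured sphere it is then fixed up to conjugation by its eigenvalues. The same is true of its first-order response to the source, and $\eta$ does not change the eigenvalues.

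**(b)** *If $(ij)$ lies to the left of the outgoing ray $\rho_i$, then*
$$K_{ij}-K_{ik}=2(D_i^+-D_i^-). \tag{5.8}$$
Moving the source across $\rho_i$ changes the transport of $\Psi_i$ from the puncture by $-\frac12Y(w')$. It leaves the other two lines alone. Hence $h^\pm$ changes by $-\frac12D_i^\pm Y(w')$.

**(c)** *The symmetric part $Q_{ij}$ of $K_{ij}$ is the same whichever triangle is used.* Let $v$ be the difference between the two vectors $h^+$, taken across the strip on the $i$ side of the source. It fixes line $i$, while $v\pm\frac12Y(w')$ fixes line $j$. Across each of the other strips, the difference fixes both adjacent lines.

The monodromy eigenvalues are unperturbed. Going around the three punctures therefore shows that the eigenvalue of $v$ on $\Psi_i$ equals that of $v\pm\frac12Y(w')$ on $\Psi_j$. These conditions give
$$v=\mp\tfrac12\big(\Pi_i+\tfrac12\Pi_0\big)Y(w').$$
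Here $\Pi_i,\Pi_j$ and $\Pi_0$ project on the two root directions and the Cartan direction of the pair $(\Psi_i,\Psi_j)$. Since $\Pi_i^T=\Pi_j$, the symmetric part of this map is $\mp\frac14$ times the identity. The same holds for $h^-$, so the two cancel in $\gamma$.

**(d)** *The limits of large $|t|$ and large $x$ are those of a free field.* At large $|t|$ the squared solutions become plane waves. Then (5.6) is a Fourier transform along $x$, and its tail is fixed by the short-distance singularity of $G$. The integrand of (5.7) is thus $e^{-|y-y'|\cosh t+i(x-x')\sinh t}$, up to relative corrections $O(e^{-|t|})$. Consequently
$$G_{\rm reg}=\frac1{4\pi}\int dt\,\big(Y\cdot QY-1\big)+\frac{\log\mu-\sigma}{2\pi},\qquad \sigma=\log\frac{|dz|}{ds_g}. \tag{5.9}$$

Far down cylinder $i$, let $\bar Q$ be the part of $Y\cdot QY$ that does not oscillate in $x$. There $G$ is a sum of images of the free propagator, which gives $\int(\bar Q-\coth p_i)\,dt=0$. By (a) this integrand is a function of $s\cosh t$, and the identity holds for all $s$. The Abel transform is injective, so
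$$\bar Q=\coth p_i . \tag{5.10}$$

## 6 The transverse determinant

From now on, $h^\pm$ and $\gamma$ refer to the scaling variation $\delta$.

To handle the terms of (5.9) separately, we insert
$$\chi=(1+e^{-4R}\xi^4)^{-1}(1+e^{-4R}\xi^{-4})^{-1}$$
and let $R\to\infty$. Then $\int\chi\,dt=2R+o(1)$, and the poles of $\chi$ in our region lie at $\arg\xi=\pm\pi/4$, where WKB expansions apply. Suppose $Z^+$ is analytic in the region and its growing terms at $\xi\to0,\infty$ are multiples of $\xi^{\mp2}$. Summing residues gives
$$\int dt\,\chi\,(Z^+-Z^-)\to i\pi\,(Z_\infty-Z_0), \tag{6.1}$$
where $Z_0$ and $Z_\infty$ are the constant terms of the two expansions.

### 6.1 Reduction to line integrals

For a constant symmetric tensor $Q$, define the one-form
$$\beta(Q,h)=Q_{ab}*\big(Y^a\,d\,\delta Y^b-\delta Y^b\,dY^a\big),\qquad \delta Y=h\times Y .$$
We have $L_\perp\delta Y=-\delta V\,Y$. Together with (5.1), this gives
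$$d\beta=\delta V\;Y\cdot QY\,d^2w,\qquad \beta(Q,h+\gamma)-\beta(Q,h)=i\,dX\cdot(Q-\mathrm{tr}Q)\gamma . \tag{6.2}$$

Apply Stokes' theorem to each of the six half-strips, using $h^+$. By (5.2) and (5.8), the ray $\rho_i$ contributes the integral of
$$\beta(N_i^+-N_i^-,h^+)=\beta(N_i^+,h^+)-\beta(N_i^-,h^-)-2i\,dX\cdot D_i^-\gamma .$$
Split $D_i^-=\frac13+(D_i^--\frac13)$. The second pieces sum to zero, so their endpoint terms cancel at the cone. By (c) and (6.2), each mid-line contributes the integral of $dX$ against a constant vector. Therefore
$$\int\delta V\;Y\cdot QY\,d^2w=\sum_{\rm rays}(Z^+-Z^-)-\frac{2i}3\sum_{\rm rays}\int dX\cdot\gamma+P, \tag{6.3}$$
where $Z^\pm=\int_{\rho_i}\beta(N_i^\pm,h^\pm)$. The remainder $P$ involves only quantities on the three cut-off circles.

### 6.2 The rays and the cone points

Consider the first sum in (6.3). On $\rho_i$, both $f_j$ and $f_k$ are $O(\xi\,\partial_zu)$ as $\xi\to0$. The integrand of $Z^+$ is therefore $O(\xi^2/z^3)\,dz$ outside the region $|z|\lesssim|\xi|$. Inside that region, (2.3) reduces to the Airy equation in $(z/\xi)^{2/3}$. The functions $f_j,f_k$ become products of Airy functions, normalized by the unit overlaps, and $\delta$ acts as $z\partial_z$. So $Z_0$ is a pure number, and likewise $Z_\infty$. By (6.1), this sum contributes a number independent of the $\Delta_i$.

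For the second sum, (6.2) gives $-2i\,dX\cdot\gamma=\beta(1,h^+)-\beta(1,h^-)$. As $\xi\to0$,
$$\beta(1,h^+)=2(1-f_k^2)\,\delta S*dS+O(\xi^2).$$
Using (5.3) and (6.1), we obtain
$$-2i\int dt\,\chi\;dX\cdot\gamma=2\pi\,\mathrm{Re}(z\,d\upsilon-\delta\upsilon\,dz)=2\pi\,d\big[\mathrm{Re}(z\upsilon)-\delta\nu\big].$$
Let $\Lambda_i=\Delta_i\tau+M_i$ be the value of $x$ on the $i$-th cut-off circle, and let $\nu_i$ be the value of $\nu$ there. The second sum contributes to (4.1)
$$\frac13\sum_i(\Lambda_iq_i-\delta\nu_i)+\frac12\sum_\pm\delta\nu(w_\pm)+\frac19 . \tag{6.4}$$

The values of $\nu$ are unknown, but they also appear in the last term of (5.9). The function $\sigma$ satisfies
$$\nabla^2\sigma=\pi\sum_\pm\delta^2(w-w_\pm),\qquad \sigma\simeq\log\Delta_i-\tfrac13\log|\zeta_i|\ \text{ at puncture } i . \tag{6.5}$$
Green's identity and (5.4) give
$$\int\frac{d^2w}{2\pi}(\log\mu-\sigma)\,\delta(V-V_0)=\sum_i\left[\Big(\log\frac\mu{\Delta_i}-\frac\tau3\Big)\delta(\Delta_iq_i)+\frac{\delta\nu_i}3\right]-\frac12\sum_\pm\delta\nu(w_\pm). \tag{6.6}$$
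All values of $\nu$ cancel between (6.4) and (6.6). This is the reason for choosing the metric (3.1).

The $V_0$ part of the same term equals $\delta\mathcal V$, where $\mathcal V=\frac1{2\pi}\int V_0(\frac12+\log\mu-\sigma)\,d^2w$. On each half-cylinder $\sigma$ is harmonic, so its average over $y$ is exactly $\log\Delta_i+(x-M_i)/3\Delta_i$. Hence
$$\mathcal V=\sum_i\left[\Delta_i\Lambda_i\Big(\frac12+\log\frac\mu{\Delta_i}\Big)+\frac{M_i^2-\Delta_i^2\tau^2}6\right]. \tag{6.7}$$

### 6.3 The cut-off circles

Near puncture $i$, the vector $Y$ is orthogonal to the unit vector $H_i$ that commutes with the monodromy. Put $\Theta_i=\Lambda_i\sinh t+\vartheta_i$. By (2.6), on the cut-off circle
$$e_i^\pm\propto e^{\mp(i\Theta_i+y\cosh t)-C_i/2},$$
and therefore
$$dX=(i\sinh t\,dy-\cosh t\,dx)H_i,\qquad H_i\cdot h^\pm=-\delta\Theta_i+iy\cosh t\pm\tfrac i2\delta C_i . \tag{6.8}$$

By (a) and (6.8), $P$ is a function of the $p_i$, the $\Theta_i$ and their first derivatives. Terms containing $e^{in\Theta_i}$ with $n\ne0$ vanish after the $t$ integration as $\Lambda_i\to\infty$. Shifting the contour shows that they do so uniformly in $R$.

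The remaining terms are linear in $\delta$-derivatives, which come from $h$, and linear in $t$-derivatives, which come from $X$. Those containing neither $\delta\Theta_i$ nor $\partial_t\Theta_i$ are odd in $t$, because $p_i$ is even, and they integrate to zero. The variation $\delta\Theta_i$ occurs only in the integral around the circle. The derivative $\partial_t\Theta_i$ occurs only in the endpoint values of $X$ on the rays and mid-lines. We may thus replace $P$ by
$$P\simeq\sum_i\big(A_i\,\partial_t\Theta_i-A_i'\,\delta\Theta_i\big).$$

To find $A_i'$, use (6.2) and (6.8) on the circle, together with $H_i\cdot(Q-\mathrm{tr}Q)H_i=-2\bar Q$. This gives
$$A_i'=4\pi\Delta_i\sinh t\,\coth p_i .$$

To find $A_i$, compare the non-oscillating growth with $\Lambda_i$ of the terms in (6.3).

- The left side grows at the rate $4\pi\Delta_i\coth p_i$, by (5.10) and $\delta V\simeq2V$.
- The $Z^\pm$ do not grow, since at the puncture $f_j$ and $f_k$ are both proportional to $e_i$ and oscillate.
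- The second sum grows at the rate $-\frac43\delta C_i\cosh t$, by (6.8).
- $P$ grows at the rate $A_i\cosh t-A_i'\sinh t$.

Solving for $A_i$, we find
$$\frac P{4\pi}\simeq\sum_i\left[\Delta_i\coth p_i\,\big(\cosh t\,\partial_t\Theta_i-\sinh t\,\delta\Theta_i\big)+\frac{\delta C_i\,\partial_t\Theta_i}{3\pi}\right]. \tag{6.9}$$

It remains to integrate over $t$. Since $dB_i=(\coth p_i-1)\,dp_i$, replacing $\coth p_i$ by $\coth p_i-1$ in the first term gives $\frac1\pi\,\delta\!\int B_i\,\partial_t\Theta_i\,dt$. For the rest of that term we need two facts, both following from (2.6):
$$-\int\chi\,\vartheta_i\sinh t\,dt=Rq_i-r_i,\qquad \vartheta_i\cosh t\to\mp\tfrac12q_i\quad(t\to\pm\infty).$$
The first uses $\mathrm P\!\int\chi\sinh t\,dt/\sinh(t-t')=2R\cosh t'-2t'\sinh t'$.

We also introduce the symmetric bilinear form
$$(f,g)=\frac1{4\pi^2}\iint dt\,dt'\,\frac{\cosh(t-t')}{\sinh^2(t-t')}\,\big[f(t)-f(t')\big]\big[g(t)-g(t')\big]. \tag{6.10}$$
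It satisfies $\frac1\pi\int f\,\partial_t\vartheta_i\,dt=-(f,C_i)$. Altogether,
$$\int\frac{dt\,\chi P}{4\pi}=\sum_i\Big\{\delta\Big[\Lambda_ib_i-(B_i,C_i)-\tfrac16(C_i,C_i)+\Delta_i(Rq_i-r_i)\Big]+\tfrac13\Lambda_i\,\delta q_i-\Delta_iq_i+2R\Delta_i\Lambda_i\Big\}. \tag{6.11}$$
By (5.5), the terms proportional to $R$ cancel against the subtraction $-\frac R{2\pi}\int\delta V$ in (5.9).

The sum of (6.4), (6.6), (6.11) and $\delta\mathcal V$ is then a total variation plus a number. The two-point normalization removes the same expression evaluated at $M_i=C_i=0$, which contains all the dependence on $\tau$. We arrive at
$$\log\mathcal D=\mathcal F+k\log s+(\text{function of the ratios }\Delta_i/\Delta_j), \tag{6.12}$$
where $k$ is a number and
$$\mathcal F=\sum_i\left\{M_i\Big(b_i+\frac{q_i}3+\frac{M_i}6+\frac{\Delta_i}2\Big)+\Delta_i(M_i+q_i)\log\frac\mu{\Delta_i}-\Delta_ir_i-(B_i,C_i)-\frac{(C_i,C_i)}6\right\}. \tag{6.13}$$

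### 6.4 The integration constant

We fix the last two terms of (6.12) by taking $s\to\infty$. Smooth the metric $|dz|^2$ in a unit disc around each cone point, with a fixed profile. The conformal anomaly formula [13], with $k_g$ the geodesic curvature, gives
$$\log\det\nolimits_gL_\perp=\log\det\nolimits_{|dz|^2}L_\perp-\frac1{2\pi}\int\sigma V+\frac1{12\pi}\int|\nabla\sigma|^2+\frac1{6\pi}\oint k_g\,\sigma+\text{const}. \tag{6.14}$$

For large $s$ the cone points are far apart. Near each of them, $u$ approaches the fixed Painlevé III profile found in [1], and elsewhere the fluctuation is a free field of unit mass. After normalization, the flat determinant is then a constant plus $\frac1{2\pi}(\frac12+\log\mu)$ times the area, up to exponentially small terms. Together with $-\frac1{2\pi}\int\sigma V_0$, the area term gives $\mathcal V$. This is exactly the part of $\mathcal F$ that survives as $s\to\infty$.

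Near either cone point, (2.1) gives
$$\sigma\simeq\tfrac13\log|z|+\sigma_c,\qquad \sigma_c=\tfrac16\log(\alpha_0\alpha_1\alpha_2\alpha_3)+\text{const}.$$
By (5.5), $V-V_0$ concentrates at the cone points with weight $\pi/3$ each. It contributes $-\sigma_c/3$ to (6.14).

On each cut-off circle $\oint\partial_n\sigma=-\oint k_g=2\pi/3$. Integrating by parts with (6.5), the last two integrals in (6.14) give $-\sigma_c/6-\frac1{18}\sum_i\log\Delta_i$. For the annulus they do not depend on $\Delta_i$, because its Euler number vanishes. Hence
$$\log\mathcal D=\mathcal F-\tfrac1{12}\log(\alpha_0\alpha_1\alpha_2\alpha_3)-\tfrac1{18}\log(\Delta_1\Delta_2\Delta_3). \tag{6.15}$$

## 7 The in-plane determinant

We use the standard anomaly argument for analytic torsion [14], working in local coordinates in which $g$ is Euclidean. Let $\varphi_\pm$ be the two chiral components of the holomorphic derivative of the embedding. They are covariantly holomorphic, $\bar D\varphi_\pm=0$, and $|\varphi_\pm|^2=\frac12V_0e^{\pm u}$. Define
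$$\mathsf d_0c=(2\bar\partial c,\ \varphi_+c,\ \varphi_-c),\qquad \mathsf d_1(a,\psi_+,\psi_-)=(2\bar D\psi_+-\varphi_+a,\ 2\bar D\psi_--\varphi_-a).$$
Then $\mathsf d_1\mathsf d_0=0$ and $\mathsf d_0^\dagger\mathsf d_0=L_\perp$.

The curvature of the two line bundles gives $-4\bar DD=-\mathcal D_a\mathcal D_a\mp\frac12V_0\sinh u$, where $\mathcal D_a\mathcal D_a$ is the covariant Laplacian. It follows that
$$\mathsf d_1\mathsf d_1^\dagger=-\mathcal D_a\mathcal D_a+\begin{pmatrix}V/2&\varphi_+\bar\varphi_-\\ \bar\varphi_+\varphi_-&V/2\end{pmatrix}.$$
Up to conjugation by $\sigma_3$, this is the Jacobi operator $L_\parallel$.

The middle Laplacian $L_1=\mathsf d_0\mathsf d_0^\dagger+\mathsf d_1^\dagger\mathsf d_1$ has no normalizable zero modes. To see this, note that $\mathsf d_1(a,\psi_\pm)=0$ makes $\varphi_-\psi_+-\varphi_+\psi_-$ a holomorphic quadratic differential. Normalizability allows it at most simple poles at the three punctures, so it vanishes. Since $\varphi_\pm$ have no common zero, $(a,\psi_\pm)$ lies in the image of $\mathsf d_0$.

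Under scaling,
$$\delta\mathsf d_0=\mathsf n\,\mathsf d_0,\qquad \delta\mathsf d_1=\mathsf n\,\mathsf d_1-\mathsf d_1\mathsf n,$$
where $\mathsf n$ is $1\pm\frac12\delta u$ on the $\pm$ components and zero on $a$. The images of $\mathsf d_0$ and $\mathsf d_1^\dagger$ together span the middle space, so
$$\delta\log\mathcal R=2\lim_{t_0\to0}\left[\mathrm{Tr}\,\mathsf n\,e^{-t_0L_\parallel}-\mathrm{Tr}\,\mathsf n\,e^{-t_0L_1}\right]+k' . \tag{7.1}$$
Here $k'$ collects the boundary terms from cutting off the traces. They involve only the propagators on the asymptotic cylinders. The massive modes contribute as in the two-point problem, where they cancel, and the massless mode gives a pure number.

On the $\pm$ components, the diagonal potential of $L_\parallel$ exceeds that of $L_1$ by $\mp V_0\sinh u$. The first heat kernel coefficient and (5.5) then give
$$\delta\log\mathcal R-k'=\int\frac{d^2w}{2\pi}\,V_0\sinh u\,\delta u=\int\frac{d^2w}{2\pi}(\delta V-2V)=(\delta-2)\sum_i\Delta_iq_i-\frac23 . \tag{7.2}$$

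This time we fix the integration constant at $s\to0$. The string then shrinks to three geodesics [15], whose unit tangents at the junction obey $\sum_i\Delta_in_i=0$. Only the modes that are constant on the core of the worldsheet retain a dependence on the $\Delta_i$. Each cylinder gives them a mass term proportional to $\Delta_i$ in the directions orthogonal to $n_i$. Thus
$$\mathcal R\to\frac{\det\sum_i\Delta_i(1-n_in_i^T)}{\sum_i\Delta_i}=\frac{\alpha_0\alpha_1\alpha_2\alpha_3}{4\Delta_1\Delta_2\Delta_3}. \tag{7.3}$$

Define
$$\varrho(a)=\frac13\log a+\int dt\left[\frac a\pi\,\ell_a\cosh t-\frac2{\pi^2}\,\mathrm{Li}_2\big(e^{-\pi a\cosh t}\big)\right]. \tag{7.4}$$
For small $a$ it behaves as $\log a+\text{const}$. Also, $a\partial_a$ of $\pi^{-2}\int\mathrm{Li}_2\,dt$ equals $\frac a\pi\int\ell_a\cosh t\,dt$. The solution of (7.2) with the limit (7.3) is therefore
$$\log\mathcal R=\sum_{a=0}^3\varrho(\alpha_a)-\sum_{i=1}^3\varrho(2\Delta_i). \tag{7.5}$$

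## 8 The final one-loop factor

The classical factor of [1,2] is
$$C^{\rm cl}_{AdS}=\exp\Big\{-\sqrt\lambda\Big(\frac16+\sum_i\Delta_i[\tilde h]_i\Big)\Big\},\qquad \tilde h(a)=\int\frac{dt}{2\pi}\frac{\sinh^2t}{\cosh t}\,\ell_a(t).$$
In $AdS_5$ and in the scheme of section 3, it is multiplied at the next order by
$$\boxed{\,C^{\text{1-loop}}_{AdS}=\text{const}\cdot(\alpha_0\alpha_1\alpha_2\alpha_3)^{1/6}(\Delta_1\Delta_2\Delta_3)^{1/9}\exp\Big\{-2\mathcal F-\frac12\sum_{a=0}^3\varrho(\alpha_a)+\frac12\sum_{i=1}^3\varrho(2\Delta_i)\Big\}\,} \tag{8.1}$$
with $\mathcal F$ given by (6.13) and $\varrho$ by (7.4). For other $d$, one inserts (6.15) and (7.5) in (3.3).

We used the limit of large dimensions to fix $\mathcal D$ and that of small dimensions to fix $\mathcal R$. The opposite limits, and the extremal one, are independent tests.

### Extremal limit

Let $\alpha_1\to0$ at fixed $\Delta_2,\Delta_3$. Several terms of (6.15) diverge, with the asymptotics listed in the appendix. The poles $1/\alpha_1$ cancel between $M_iq_i/3$ and $-\Delta_iq_i\log\Delta_i$. The logarithms come from $\Delta_ir_i$, $M_iq_i$, $(C_i,C_i)$ and the explicit term, and they add up to
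$$\Big(-\frac13+\frac16+\frac14-\frac1{12}\Big)\log\alpha_1=0 .$$
So $\mathcal D$ stays finite, as it should for an operator with a positive potential. In contrast, $\mathcal R\propto\alpha_1$. One in-plane mode becomes soft as the junction moves towards the boundary, and $C^{\text{1-loop}}_{AdS}\propto\alpha_1^{-1/2}$.

### Small $\Delta_i$ limit

The constant-mode argument that led to (7.3) predicts
$$\mathcal D\propto\frac{\alpha_0}{\sqrt{\Delta_1\Delta_2\Delta_3}} . \tag{8.2}$$
This is far from evident in (6.15), where the double integrals tend to non-elementary functions of the ratios of dimensions. The appendix shows that a three-term functional equation removes these functions and that (8.2) follows. The cancellation tests the relative coefficients in (6.13), as well as both fractions in (6.15).

Combining (8.2) and (7.3), we get
$$C^{\text{1-loop}}_{AdS}\propto\alpha_0^{-(d+1)/2}(\alpha_1\alpha_2\alpha_3)^{-1/2}(\Delta_1\Delta_2\Delta_3)^{(d+2)/4}.$$
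This is precisely the Stirling prefactor of the cubic Witten diagram [16],
$$\Gamma\Big(\frac{\sqrt\lambda\,\alpha_0-d}2\Big)\prod_i\frac{\Gamma(\sqrt\lambda\,\alpha_i/2)}{\sqrt{\Gamma(\sqrt\lambda\,\Delta_i)\,\Gamma(\sqrt\lambda\,\Delta_i-d/2)}},$$
where each bulk-to-boundary propagator has been divided by the square root of its coefficient.

### Large $\Delta_i$ limit

All the integrals become exponentially small, and (7.5) gives
$$\mathcal R\propto\Big(\frac{\alpha_0\alpha_1\alpha_2\alpha_3}{\Delta_1\Delta_2\Delta_3}\Big)^{1/3}. \tag{8.3}$$
This can be found directly. Away from the cone points, $L_\parallel$ describes one massive scalar, which cancels against $L_\perp$, and one massless scalar. The massless scalar changes sign around $w_\pm$, so these points act as twist fields of dimension $1/8$. Their size in the $w$ plane is $|T'(w_\pm)|^{-1/3}$. The two-point function of the twist fields gives
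$$\log\mathcal R\simeq\tfrac12\log|w_+-w_-|+\tfrac16\log|T'(w_\pm)| ,$$
which by (2.1) is (8.3).

## 9 Summary and outlook

We have obtained the one-loop determinant of the $AdS$ bosons for three heavy scalar operators. Formula (8.1) extends the universal factor of [1] by one order in $1/\sqrt\lambda$, and it again requires no knowledge of the classical embedding. The derivation takes the overlaps (2.4) as input and otherwise uses WKB and heat kernel expansions. It passes three analytic checks that were not used to fix it.

The result is one factor of the one-loop OPE coefficient. It depends on the stated scheme, and we have not fixed its overall $\Delta$-independent constant. A physical prediction also needs the sphere bosons, the fermions and the normalization of the vertex operators, computed in the same scheme. Three BPS operators, whose OPE coefficient is protected, would be the natural first case.

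The representation (5.6) is not special to three punctures. With more punctures, the response of the monodromy to a source is no longer algebraic and should involve the linearized equations of [4,5]. Working this out would give one-loop corrections to higher-point functions.

## A Small $\Delta_i$ limit of the transverse determinant

Expanding the logarithm in $\ell_a$ gives, for small $a$,
$$\int\frac{dt}\pi\,\ell_a\cosh t\simeq-\frac1{3a},\qquad \int\frac{dt}\pi\,\ell_a\,t\sinh t\simeq\frac{\log a+\text{const}}{3a}. \tag{A.1}$$

In Fourier space the form (6.10) is $\frac1{4\pi^2}\int dk\,k\tanh(\pi k/2)\,\hat f^*\hat g$, and $\hat\ell_a=-2\sum_nK_{ik}(\pi na)/n$. For small $a$ and $b$ at fixed ratio, this gives
$$(\ell_a,\ell_b)\simeq-\tfrac14\log ab+\Phi(a/b)+\text{const},\qquad \Phi(x)=\frac1{4\pi i}\int_{i\mathbb R}\frac{\zeta(1+v)\zeta(1-v)}{\cos^2(\pi v/2)}\,x^{-v}dv ,$$
with the finite part taken at $v=0$. The function $\Phi$ is analytic off the negative axis and obeys $\Phi(x)=\Phi(1/x)$.

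Like the period functions of [17], $\Phi$ satisfies a three-term relation. Put $c=a+b$ and
$$W(a,b)=(\ell_a,\ell_b)-(\ell_a,\ell_c)-(\ell_b,\ell_c),\qquad E(a,b)=\Big(\frac1a+\frac1b-\frac1c\Big)(a\log a+b\log b-c\log c).$$
We claim that
$$W(a,b)\simeq\tfrac16E(a,b)+\tfrac56\log c-\tfrac16\log ab+\text{const}. \tag{A.2}$$

For $\mathrm{Im}\,x>0$, one factor of the cosine cancels in $\Phi(x)+\Phi(-x)$. The functional equation of $\zeta$ turns what remains into the Mellin integral for $\sum_n\sigma_{-1}(n)e^{2\pi inx}$. Collecting the poles at $v=0$ and $v=1$,
$$\Phi(x)+\Phi(-x)=(\text{function of period }1)-\frac12\log x-\frac{i\pi}{6x}.$$
Now let $\Omega(x)=\Phi(x)-\Phi(x+1)-\Phi\big(\frac x{x+1}\big)$. Then
$$\Omega(x)-\Omega\Big(\frac{-1}{x+1}\Big)=\frac12\log\frac{x+1}x-\frac{i\pi}6\Big(\frac1x-\frac1{x+1}\Big).$$
Substitution shows that $\frac16E(x,1)+\frac16\log\frac{(x+1)^2}x$ obeys the same equation. The difference of the two functions is invariant under $x\to-1/(x+1)$, so it continues across the negative axis. It grows at most logarithmically at $0$, $-1$ and $\infty$, and is therefore constant. This gives (A.2).

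Expanding the $C_i$, one finds the identity
$$-\sum_i\Big[(B_i,C_i)+\tfrac16(C_i,C_i)\Big]=\frac13\sum_i\big[W(\alpha_j,\alpha_k)+W(\alpha_i,2\Delta_i)\big]-\frac12\sum_{a=0}^3(\ell_{\alpha_a},\ell_{\alpha_a})+\frac43\sum_i(B_i,B_i).$$
Let $\Xi=\sum_i[E(\alpha_j,\alpha_k)+E(\alpha_i,2\Delta_i)]$. By (A.2), and up to a constant, the right side tends to
$$\frac\Xi{18}+\frac1{12}\log(\alpha_1\alpha_2\alpha_3)+\frac{13}{12}\log\alpha_0-\frac49\log(\Delta_1\Delta_2\Delta_3).$$
By (A.1) and (2.2), the other terms of $\mathcal F$ tend to
$$\sum_i\left\{[a\log a]_i\Big(\frac1{12\Delta_i}+\frac{[1/a]_i}{18}\Big)-\frac{\Delta_i}3\Big[\frac{\log(a/\Delta_i)}a\Big]_i\right\}=-\frac\Xi{18}+\text{const}.$$
Adding the two logarithms in (6.15) leaves $\log\alpha_0-\frac12\log(\Delta_1\Delta_2\Delta_3)$, which is (8.2).

## References

1. R. A. Janik and A. Wereszczyński, arXiv:1109.6262.
2. Y. Kazama and S. Komatsu, arXiv:1110.3949, arXiv:1205.6060 and arXiv:1312.3727; Y. Kazama, S. Komatsu and T. Nishimura, arXiv:1603.03164.
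3. B. Basso, S. Komatsu and P. Vieira, arXiv:1505.06745; Y. Jiang, S. Komatsu, I. Kostov and D. Serban, arXiv:1604.03575.
4. J. Caetano and J. Toledo, arXiv:1208.4548.
5. B. Basso, E. Kaluç and D. Serban, arXiv:2605.03887.
6. M. Beccaria, G. V. Dunne, V. Forini, M. Pawellek and A. A. Tseytlin, arXiv:1001.4018.
7. D. Arnaudov and R. C. Rashkov, arXiv:1106.0859.
8. P. Menotti and G. Vajente, hep-th/0411003.
9. S. Lukyanov, hep-th/0005027.
10. N. Drukker, D. J. Gross and A. A. Tseytlin, hep-th/0001204.
11. D. Gaiotto, G. W. Moore and A. Neitzke, arXiv:0907.3987.
12. D. J. Kaup, J. Math. Anal. Appl. 54 (1976) 849.
13. A. M. Polyakov, Phys. Lett. B103 (1981) 207; O. Alvarez, Nucl. Phys. B216 (1983) 125.
14. J.-M. Bismut, H. Gillet and C. Soulé, Commun. Math. Phys. 115 (1988) 49, 79, 301.
15. T. Klose and T. McLoughlin, arXiv:1106.0495.
16. D. Z. Freedman, S. D. Mathur, A. Matusis and L. Rastelli, hep-th/9804058.
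17. J. Lewis and D. Zagier, Ann. Math. 153 (2001) 191; S. Bettin and B. Conrey, arXiv:1111.0931.
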